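\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate,hyperref}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\ad}{{\operatorname{ad}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\OutC}{\operatorname{Out}_{\operatorname{Col}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

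\title{Coleman automorphisms and central chief factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coleman automorphisms, Sylow subgroups, quasi-simple groups}
\subjclass[2020]{20D45, 20D20, 20C20}

\begin{abstract}
If a prime $p$ divides the order of the group of outer Coleman automorphisms of
a finite group $G$, then $G/F^*(G)$ has a central chief factor of order $p$.
This answers a question of Hertweck and Kimmerle. We also answer their two
companion questions, in the negative.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a finite group $G$ can look inner on every Sylow subgroup
without being inner. An automorphism whose restriction to each Sylow subgroup of
$G$ is the restriction of some inner automorphism is called a \emph{Coleman
automorphism}, and the image of these automorphisms in $\Out(G)$ is denoted by
$\OutC(G)$. They arise in the study of integral group rings, since every unit of
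$\ZZ G$ that normalizes $G$ induces one. Dade showed that $\OutC(G)$ is
nilpotent \cite{Da75} and that every finite abelian group occurs in this way
\cite{Da70}. Hertweck and Kimmerle \cite{HK} proved that it is always abelian.

Less is known about how the normal structure of $G$ controls $\OutC(G)$. In 2002
Hertweck and Kimmerle \cite{HK} raised three questions, which we quote in the
form and order given in \cite[Section~2]{VA}. Here $p$ is a prime.
\begin{enumerate}[(1)]
 \item Is $\OutC(G)$ a $p'$-group if $G$ has no chief factor of order $p$?
 \item Is $\OutC(G)$ trivial if $O_{p'}(G)=1$?
 \item Is $\OutC(G)$ trivial if $G$ has a unique minimal normal subgroup?
\end{enumerate}
They gave positive answers for $p$-constrained groups, and to (1) also when the
centre of the generalized Fitting subgroup $F^*(G)$ has order prime to $p$. Van
Antwerpen \cite{VA} settled (3) when the minimal normal subgroup is non-abelian.
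For odd $p$, the proof of a conjecture of Gross \cite{Gr} by Glauberman,
Guralnick, Lynd and Navarro \cite{GGLN} shows that the group in (2) has order
prime to $p$.

We answer all three questions. The first has a positive answer for every prime,
under a weaker hypothesis. Recall that a chief factor $K/M$ of a group $X$ is
\emph{central} if $K/M\le Z(X/M)$.

\begin{thm}\label{main}
 Let $G$ be a finite group and let $p$ be a prime. If $G/F^*(G)$ has no central
 chief factor of order $p$, then $\OutC(G)$ is a $p'$-group.
\end{thm}

In particular, all Coleman automorphisms of $G$ are inner if $G/F^*(G)$ has no
central chief factor. The answer to the other two questions is negative for
every prime, and we can say exactly which groups occur.

\begin{thm}\label{realize}
 Let $p$ be a prime and let $A$ be a finite abelian group.
 \begin{enumerate}[\rm(a)]
  \item There is a finite group $G$ with $\OutC(G)\cong A$ that has a unique
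   minimal normal subgroup, this subgroup being a $p$-group, if and only if $A$
   is a $p'$-group.
  \item There is a finite group $G$ with $\OutC(G)\cong A$ and $O_{p'}(G)=1$ if
   and only if $A$ is a $p'$-group, or $p=2$ and the Sylow $2$-subgroup of $A$
   is elementary abelian.
 \end{enumerate}
\end{thm}

Both theorems depend on the classification of finite simple groups. Most of the
effort goes into the prime $2$, for which the main theorem of \cite{GGLN} fails.

Section~\ref{sec:qs} contains the facts on quasi-simple groups that are needed
at this prime. In Section~\ref{sec:fit} we pass from components to the
generalized Fitting subgroup. Theorem~\ref{realize} is proved in
Section~\ref{sec:ex}, using field automorphisms that centralize a Sylow
subgroup. The last section reduces Theorem~\ref{main} to the results of
Section~\ref{sec:fit}.

\section{Quasi-simple groups with even centre}\label{sec:qs}

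Automorphisms act on the right, and $c_g$ denotes the inner automorphism
$x\mapsto x^g$. For characters and blocks we follow \cite{Na}. This section is
devoted to the following result, whose counterparts for odd primes are
\cite[Thms.~4.1 and~4.2]{GGLN}.

\begin{thm}\label{thm:qs}
 Let $L$ be a quasi-simple group whose centre $Z$ is a non-trivial $2$-group,
 and let $P\in\Syl_2(L)$.
 \begin{enumerate}[\rm(a)]
  \item If $\alpha\in\Aut(L)$ has $2$-power order and centralizes $P$, then
   $\alpha$ is inner.
  \item Let $R\le\Aut(L)$ be a $2$-group normalizing $P$, and let $e\in Z(P)$
   with $[e,R]\le Z$. Then $R$ fixes some element of $eZ$.
 \end{enumerate}
\end{thm}

The assumption $Z\ne1$ matters, since a transposition centralizes a Sylow
$2$-subgroup of $\fA_6$. Throughout this section we write $S=L/Z$, and we regard
$\Aut(L)$ as a subgroup of $\Aut(S)$. We begin with some standard observations.

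\begin{lem}\label{lem:easy}
 Let $X$ be a finite group, $Q\in\Syl_2(X)$ and $e\in Z(Q)$. Let
 $\chi\in\Irr(X)$ lie in the principal $2$-block.
 \begin{enumerate}[\rm(a)]
  \item If $e'$ is an $X$-conjugate of $e$ that lies in $\langle e\rangle$ or in
   $eO_2(Z(X))$, then $e'=e$.
  \item We have $\chi(e)\ne0$.
  \item Every $\alpha\in\Aut(X)$ of $2$-power order that centralizes $Q$ fixes
   $\chi$.
 \end{enumerate}
\end{lem}

\begin{proof}
In (a) both $e$ and $e'$ lie in $Z(Q)$. By Burnside's fusion lemma $e'=e^n$ for
some $n\in N_X(Q)$, and we can take $n$ of odd order $m$. If
$e'\in\langle e\rangle$, then $e'=e$ because $\Aut(\langle e\rangle)$ is a
$2$-group. If $e'=ez$ with $z\in O_2(Z(X))$, then $e=e^{n^m}=ez^m$, so $z=1$.

For (b), the algebraic integer $|e^X|\chi(e)/\chi(1)$ is congruent to the odd
number $|e^X|$ modulo a prime ideal above $2$.

For (c), let $Y=X\rtimes\langle\alpha\rangle$ and choose $\psi$ above $\chi$ in
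the principal $2$-block of $Y$. As $\alpha$ is central in the Sylow $2$-subgroup
$Q\langle\alpha\rangle$, we have $\psi(\alpha)\ne0$ by (b). But $\psi$ is
induced from the stabilizer of $\chi$, which is normal in $Y$. Hence this
stabilizer contains $\alpha$.
\end{proof}

First suppose that $S$ is of Lie type in odd characteristic $r$. We refer to
\cite{MT} for algebraic groups, and to \cite[Sections~2.5 and~6.1]{GLS} for
automorphisms and Schur multipliers. The exceptional part of the multiplier of
$S$ has odd order. So $L=\bG^F/Z_0$, where $\bG$ is a simple algebraic group of
simply connected type, $F$ is a Steinberg endomorphism, and $Z_0\le Z(\bG^F)$.
As $|Z(\bG^F)|$ is even, $\bG$ has type $A_n$ with $n$ odd, $B_n$, $C_n$, $D_n$
with $n\ge4$, or $E_7$. Moreover $F=F_0^f\delta$, where $F_0$ is the standard
Frobenius endomorphism over $\FF_r$ and $\delta$ is a graph automorphism with
$\delta^2=1$. Put $q=r^f$.

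We identify $S$ with a normal subgroup of index $|Z(\bG^F)|$ in the group
$\bG_\ad^F$ of inner-diagonal automorphisms. Let $\cA$ be the subgroup of
$\Aut(S)=\Aut(\bG^F)$ generated by $\bG_\ad^F$ and the graph automorphisms that
commute with $\delta$. Its elements come from automorphisms of the algebraic
group $\bG$ commuting with $F$. It is normal in $\Aut(S)$, and the quotient is
cyclic of order $f$, generated by $F_0$.

Choose the sign in $u=\pm q$ so that $u\equiv1\pmod4$. Let $\bT$ be the standard
maximal torus of $\bG$ if $u=q$, and its twist by the longest element $w_0$ of
the Weyl group $W$ if $u=-q$. Then there is a base $\Delta$ of the root system of
$\bT$ such that
\[ F(t)=\gamma(t)^u\qquad\text{for all }t\in\bT,\]
where $\gamma$ is induced by a symmetry of the Dynkin diagram and $\gamma^2=1$.
Indeed, $\gamma$ corresponds to $\delta$ or to $-w_0\delta$, respectively. If
$\gamma\ne1$, then $\bG$ has type $A_n$ with $n$ odd or type $D_n$, so every root
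$\beta$ is equal or orthogonal to $\gamma\beta$.

Since $\gamma$ permutes a basis of the cocharacter lattice of $\bT$, and
likewise for its image $\bT_\ad\le\bG_\ad$, the fixed point groups $\bT^\gamma$
and $\bT_\ad^\gamma$ are tori. Their elements of order dividing $4$ are fixed by
$F$. Let $T_2$ be the Sylow $2$-subgroup of $\bT^F$. We may assume that $P$
contains the image of a Sylow $2$-subgroup of $N_\bG(\bT)^F$. The latter contains
$T_2$ and maps onto a Sylow $2$-subgroup $W_2$ of $W^F=C_W(\gamma)$.

We distinguish two cases:
\begin{enumerate}[(I)]
 \item $\gamma=1$, and $\bG$ has type $A_n$ with $n\ge3$, $D_n$ or $E_7$;
 \item $\gamma\ne1$, or $\bG$ has type $A_1$, $B_n$ or $C_n$.
\end{enumerate}
In case (I) we have $W^F=W$, and for each root $\beta$ there is a root $\beta'$
with $\langle\beta',\beta^\vee\rangle=\langle\beta,\beta'^\vee\rangle=1$. If
$s\in\bT_\ad$ is fixed by the reflection $s_\beta$, then
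$\beta^\vee(\beta(s))=1$, and applying $\beta'$ gives $\beta(s)=1$. Thus
\begin{equation}\label{eq:fix}
 C_{\bT_\ad}(W)=1\qquad\text{in case (I).}
\end{equation}
In case (II) we have $|Z(\bG^F)|_2=2$. This is clear if $\gamma=1$. Otherwise
either $\gamma$ inverts the cyclic group $Z(\bG)$, and we use $(u+1)_2=2$, or it
acts non-trivially on the four-group $Z(\bG)$. Since $Z\ne1$, it follows that
$Z_0$ has odd order in case (II).

\begin{lem}\label{lem:torus}
 In this setting, let $\alpha\in\cA$ satisfy $t^\alpha\in tZ_0$ for all
 $t\in T_2$. Then $\alpha\in\bT_\ad^F$.
\end{lem}

\begin{proof}
Let $\Omega=\{t\in\bT^\gamma\mid t^4=1\}\le T_2$, and let $i$ be a primitive
fourth root of unity in $\overline\FF_r$. Every root $\beta$ takes the value $-1$
on $\Omega$, namely at $\beta^\vee(i)$ if $\gamma\beta=\beta$, and at
$\beta^\vee(i)(\gamma\beta)^\vee(i)$ otherwise. Hence
$C_\bG^\circ(\Omega Z(\bG))=\bT$. So $\alpha$ normalizes $\bT$ and permutes the
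roots. It suffices to show that $\alpha$ fixes every root. For then it
centralizes $\bT$, so it is conjugation by an element of $\bT_\ad$, and this
element is $F$-fixed since $\alpha$ commutes with $F$.

In case (I), $\Omega$ consists of all elements of $\bT$ of order dividing $4$.
So every root $\beta$ is congruent to its image $\beta_1$ under $\alpha$ modulo
$4X(\bT)$. Pairing with $\beta^\vee$ shows that $\beta_1=\pm\beta$. As
$\langle\beta,\beta'^\vee\rangle=1$ for some root $\beta'$, we have
$2\beta\notin4X(\bT)$. Thus $\beta_1=\beta$.

In case (II), $\alpha$ centralizes $T_2$ because $|Z_0|$ is odd. Since $\alpha$
commutes with $F$, it commutes with $\gamma$. It therefore acts on the
cocharacter lattice of $\bT^\gamma$, with finite order and trivially modulo $4$.
By Minkowski's lemma this action is trivial. In particular $\alpha$ fixes the sum
of the positive coroots, so it stabilizes $\Delta$. It also fixes
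$\beta^\vee+(\gamma\beta)^\vee$ for $\beta\in\Delta$, so it stabilizes each set
$\{\beta,\gamma\beta\}$. Suppose that it interchanges $\beta\ne\gamma\beta$.
Let $\zeta\in\overline\FF_r^\times$ have order $(u^2-1)_2$, so that
$\zeta^u=-\zeta$. Then $\beta^\vee(\zeta)(\gamma\beta)^\vee(-\zeta)$ lies in
$T_2$. It is moved by $\alpha$, since the simple coroots form a basis of the
cocharacter lattice of $\bT$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:odd}
 Theorem~\ref{thm:qs} holds if $S$ is of Lie type in odd characteristic.
\end{prop}

\begin{proof}
Let $\alpha$ be as in (a), and assume that $\alpha\notin\cA$. Then $q=q_0^2$ is a
square, so $u=q$, and some power $\alpha'$ of $\alpha$ lies in $\cA F_0^{f/2}$.
Let $\beta$ be the highest root, let $\zeta\in\FF_q^\times$ have order
$(q-1)_2$, and put $t=\beta^\vee(\zeta)\in T_2$. The $\bG$-class of $t$ is stable
under $\cA$, so $t^{\alpha'}$ is $\bG$-conjugate to $t^{q_0}$. On the other hand
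$t^{\alpha'}\in tZ_0$. Consider the adjoint module of $\bG$ if the rank is at
least $2$, and the natural module if $\bG=\SL_2$. In both cases $Z_0$ acts
trivially, and the eigenvalues of $t$ of order $(q-1)_2$ are exactly
$\zeta^{\pm1}$. So $\zeta^{q_0}=\zeta^{\pm1}$. This is impossible, as
$(q_0\mp1)_2<(q_0^2-1)_2$.

Thus $\alpha\in\cA$, and by Lemma~\ref{lem:torus} it is conjugation by a
$2$-element $t\in\bT_\ad^F$. This element is fixed by $W_2$, so its $W^F$-orbit
has odd length $k$. The product $s$ of the elements of this orbit is fixed by
$W^F$, and $sS=t^kS$. It remains to see that $s\in S$. In case (I) we have $s=1$
by \eqref{eq:fix}. In case (II), every $\beta\in\Delta$ is sent to $-\beta$ by an
element of $W^F$, namely $s_\beta$ or $s_\beta s_{\gamma\beta}$. So $s^2=1$, and
then $F(s)=s$ gives $s\in\bT_\ad^\gamma$. Hence $s$ is the square of an element
of order dividing $4$ of this torus, and that element lies in $\bG_\ad^F$. As
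$|\bG_\ad^F:S|_2=2$, we get $s\in S$. This proves (a).

Now let $e$ and $R$ be as in (b). By Lemma~\ref{lem:torus}, applied to $c_e$, we
have $e\in\bT^F/Z_0$.

Assume that we are in case (I). For a semisimple element $x\in\bG/Z_0$, let
$\nu(x)$ be the product of the conjugates of $x$ that lie in $\bT/Z_0$. These
form one $W$-orbit, so $\nu(x)$ is central by \eqref{eq:fix}. In particular any
other maximal torus gives the same element. Every $\rho\in R$ extends to a
bijective endomorphism of $\bG$ stabilizing $Z_0$, and it follows that
$\nu(x^\rho)=\nu(x)^\rho$. Now $e$ is fixed by $W_2$, so its $W$-orbit has odd
length $k$. We have $\nu(e)\in Z$ and $\nu(ez)=\nu(e)z^k$ for $z\in Z$. Hence
there is exactly one $e_0\in eZ$ with $\nu(e_0)=1$, and $R$ fixes it.

Assume finally that we are in case (II), and identify $e$ with its unique
preimage in $T_2$. If $w_0=-1$, then $w_0\in W^F$ inverts $e$. Otherwise
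$\gamma=-w_0$, and $w_0\in W^F$ sends $e$ to $\gamma(e)^{-1}=e^{-u}$. Either way
$e$ is $L$-conjugate to $e^k$ for some $k\equiv3\pmod4$. So $e^2=1$ by
Lemma~\ref{lem:easy}(a), and then $\gamma(e)=e$. In case (II), a non-trivial
graph automorphism commuting with $\delta$ can only correspond to the symmetry
$\gamma$. Also $F_0$ sends the class of a semisimple element to that of its
$r$th power. Thus the $\bG$-class of $e$ is stable under $\Aut(\bG^F)$. So is its
$\bG^F$-class, because $C_\bG(e)$ is connected. Now Lemma~\ref{lem:easy}(a) shows
that $R$ fixes $e$.
\end{proof}

\begin{prop}\label{prop:alt}
 Theorem~\ref{thm:qs} holds if $S=\fA_n$ with $n\ge7$.
\end{prop}

\begin{proof}
Here $L=2.\fA_n$, and all automorphisms of $L$ are induced by a double cover
$2.\fS_n$. Both parts follow once we show that any $2$-element $g\in2.\fS_n$
centralizing $P$ lies in $Z=\langle z\rangle$. By Lemma~\ref{lem:easy}(a), $g$
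and $gz$ are not conjugate in $L\langle g\rangle$. By Schur's description of the
split classes \cite[Thms.~3.8 and~3.9]{HH}, the cycle lengths of the image
$\bar g\in\fS_n$ are all odd or pairwise distinct. In the second case
$C_{\fS_n}(\bar g)$ is abelian, whereas it contains the non-abelian group $P/Z$.
So all cycle lengths are odd, and $\bar g=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qs}]
The groups $\fA_5\cong\PSL_2(5)$, $\fA_6\cong\PSL_2(9)$,
$\PSL_3(2)\cong\PSL_2(7)$ and $\PSU_4(2)\cong\PSp_4(3)$ are covered by
Proposition~\ref{prop:odd}, and $\PSL_4(2)\cong\fA_8$ by
Proposition~\ref{prop:alt}. If $\Out(S)=1$, then (a) is trivial and (b) follows
from Lemma~\ref{lem:easy}(a). By \cite[Section~6.1]{GLS} and \cite{Atlas}, this
leaves the groups
\[ M_{12},\quad M_{22},\quad J_2,\quad HS,\quad Suz,\quad Fi_{22}\]
and
\[ \PSL_3(4),\quad {}^2B_2(8),\quad G_2(4),\quad F_4(2),\quad \PSU_6(2),\quad
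   \Omega_8^+(2),\quad {}^2E_6(2).\]
In (b) we may assume that $e\notin Z$. We shall use the following remark.
Suppose that $Z=\langle z\rangle$ has order $2$, and that $\chi(e)\ne0$ for some
$\Aut(L)$-invariant sum $\chi$ of faithful irreducible characters. Then $R$ fixes
$e$, because $\chi(ez)=-\chi(e)$.

Let $S$ be one of the six sporadic groups. The following facts can be read off
from \cite{Atlas}. No element of $\Aut(S)\setminus S$ has a centralizer in $S$ of
order divisible by $|S|_2$, which gives (a). There is just one class of
non-trivial $2$-elements of odd size in $S$, so it contains $eZ$. It is listed in
Table~\ref{tab:spor}, together with the least degree $d$ of a faithful
irreducible character of $2.S$. The sum of the faithful irreducible characters of
degree $d$ does not vanish above this class. So (b) holds if $|Z|=2$. The only
other possibility is $L=4.M_{22}$, all of whose faithful irreducible characters
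vanish above the class $2A$. As the principal $2$-block contains characters above
every character of $Z$, Lemma~\ref{lem:easy}(b) shows that $Z(P)=Z$ in this case.

\begin{table}[htbp]
\caption{Sporadic groups}\label{tab:spor}
\[\begin{array}{|c|cccccc|}
\hline
 S& M_{12}& M_{22}& J_2& HS& Suz& Fi_{22}\\
\hline
 \text{class}& 2B& 2A& 2A& 2A& 2A& 2B\\
 d& 10& 10& 6& 56& 220& 352\\
\hline
\end{array}\]
\end{table}

Now let $S$ be one of the seven groups in characteristic $2$. All irreducible
characters of $S$ other than the Steinberg character lie in the principal
$2$-block \cite{Hu}. By Lemma~\ref{lem:easy}(c), an automorphism as in (a) fixes
all of $\Irr(S)$, hence all conjugacy classes of $S$. Such an automorphism of a
simple group is inner, by \cite[Thm.~C]{FS}. It remains to prove (b).

For $\PSL_3(4)$, ${}^2B_2(8)$ and $G_2(4)$, the Borel subgroup $N_L(P)/Z$ fixes
no non-trivial element of $Z(P/Z)$. By coprime action
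$Z(P)=Z\times[Z(P),N_L(P)]$. Both factors are $R$-invariant, so $R$ fixes the
projection of $e$ to the second one.

The group $2.F_4(2)$ has a unique irreducible character of degree $52$, and it is
faithful \cite{Atlas}. It lies in the principal $2$-block, since the only other
block has defect group $Z$. So Lemma~\ref{lem:easy}(b) and our remark apply.

For the last three groups, $Z(P/Z)$ has order $2$, and $\Out(S)\cong\fS_3$ acts
faithfully on the $2$-part $\hat Z\cong C_2\times C_2$ of the Schur multiplier.
Write $L$ as a quotient of $\hat L=\hat Z.S$, and let $\hat P$ and $V$ be the
preimages in $\hat L$ of $P/Z$ and $Z(P/Z)$. Then $V$ is abelian of order $8$.
The normalizer $N$ of $\hat P$ in $\Aut(\hat L)=\Aut(S)$ maps onto $\Out(S)$, so
$[V,\hat P]$ is $\hat Z$ or $1$. In the first case $Z(P)=Z$. In the second case
$N_{\hat L}(\hat P)$ centralizes $V$, since its elements of odd order centralize
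$\hat Z$ and $V/\hat Z$. Then $N$ acts on $V$ through $\fS_3$, and the fixed
points of $\fA_3$ form an $N$-invariant complement of order $2$ to $\hat Z$. The
image in $L$ of its generator lies in $eZ$ and is fixed by $R$.
\end{proof}

\section{Automorphisms and the generalized Fitting subgroup}\label{sec:fit}

From now on $G$ is an arbitrary finite group. Recall that $F^*(G)$ is the central
product of the subgroups $O_r(G)$ and the components of $G$, and that
$C_G(F^*(G))=Z(F^*(G))$. The next lemma is well known.

\begin{lem}\label{lem:cocycle}
 Let $\sigma\in\Aut(G)$ have $p$-power order and centralize $F^*(G)$. Then
 $x^{-1}x^\sigma\in O_p(Z(F^*(G)))$ for all $x\in G$. If $\sigma$ also
 centralizes a Sylow $p$-subgroup of $G$, then $\sigma$ is inner.
\end{lem}

\begin{proof}
The elements $x$ and $x^\sigma$ act in the same way on $F^*(G)$, so
$d(x)=x^{-1}x^\sigma$ lies in $Z(F^*(G))$. As $x^{\sigma^k}=xd(x)^k$, it is a
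$p$-element. The map $d$ is a $1$-cocycle with values in $O_p(Z(F^*(G)))$, and
restriction to a Sylow $p$-subgroup is injective on cohomology with these
coefficients. So under the last assumption $d$ is a coboundary, which means that
$\sigma$ is inner.
\end{proof}

We need the following theorem. Part (a) is \cite[Thm.~1.1]{GGLN}, and part (b) is
due to Glauberman \cite[Cor.~8]{Gl}.

\begin{thm}\label{thm:known}
 Suppose that $O_{p'}(G)=1$. Let $\alpha\in\Aut(G)$ have $p$-power order and
 centralize a Sylow $p$-subgroup of $G$.
 \begin{enumerate}[\rm(a)]
  \item If $p$ is odd, then $\alpha$ is inner.
  \item If $p=2$, then $\alpha^2$ is inner.
 \end{enumerate}
\end{thm}

With Theorem~\ref{thm:qs} in hand, the argument of \cite[Section~5]{GGLN} can be
carried out for $p=2$ when no component is simple.

\begin{prop}\label{prop:socle}
 Suppose that every minimal normal subgroup of $G$ is a $p$-group. If
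 $\alpha\in\Aut(G)$ has $p$-power order and centralizes some $P\in\Syl_p(G)$,
 then $\alpha$ is inner.
\end{prop}

\begin{proof}
We have $O_{p'}(G)=1$, so by Theorem~\ref{thm:known}(a) we may assume that $p=2$.
Let $L$ be a component of $G$. Then $Z(L)$ is a $2$-group. It is non-trivial, as
otherwise the normal closure of $L$ would be a non-abelian minimal normal
subgroup. Since $\alpha$ centralizes $P\cap L\in\Syl_2(L)$, which is not central
in $L$, it stabilizes $L$. By Theorem~\ref{thm:qs}(a), it acts on $L$ as
conjugation by some $e_L\in Z(P\cap L)$. The automorphisms of $L$ induced by
$N_P(L)$ commute with $\alpha$, so $[e_L,N_P(L)]\le Z(L)$. By
Theorem~\ref{thm:qs}(b) we can choose $e_L$ to be centralized by $N_P(L)$.

Make this choice for one component $L$ in each $P$-orbit, and set
$e_{L^x}=(e_L)^x$ for $x\in P$. This is well defined, and $\alpha$ acts on $L^x$
as conjugation by $e_{L^x}$. The product $e$ of these elements over all
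components is a $2$-element centralized by $P$, so $e\in Z(P)$. Hence
$\alpha c_e^{-1}$ has $2$-power order, and it centralizes $P$ and all components.
As the Fitting subgroup of $G$ is contained in $P$, Lemma~\ref{lem:cocycle}
applies.
\end{proof}

We now turn to Coleman automorphisms. They stabilize every normal subgroup, since
they send each element of prime power order to a conjugate. They clearly induce
Coleman automorphisms on all factor groups. The following lemma is essentially
due to Hertweck and Kimmerle.

\begin{lem}\label{lem:piece}
 Let $\sigma$ be a Coleman automorphism of $G$. Let $N$ be a normal subgroup of
 prime power order, or the product of a $G$-conjugacy class of components. Then
 $\sigma$ acts on $N$ as conjugation by some element of $G$.
\end{lem}

\begin{proof}
In the first case $N$ lies in a Sylow subgroup. In the second case let
$L_1,\ldots,L_n$ be the components in $N$, and let $S=L_1/Z(L_1)$. By
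\cite[Thm.~14]{HK} there is a prime $r$ dividing $|S|$ such that every
automorphism of $S$ centralizing a Sylow $r$-subgroup is inner. After multiplying
$\sigma$ by an inner automorphism, we may assume that it centralizes some
$Q\in\Syl_r(G)$. As $Q\cap L_i$ is a non-central Sylow $r$-subgroup of $L_i$, we
see that $\sigma$ stabilizes $L_i$ and is inner on $L_i/Z(L_i)$. So it is inner
on the perfect group $L_i$. Since the $L_i$ commute, $\sigma$ is inner on $N$.
\end{proof}

In particular, if $G$ has a unique minimal normal subgroup $N$ and $N$ is
non-abelian, then $C_G(N)=1$ and $\OutC(G)=1$, as shown in \cite{VA}.

If the image of $\sigma\in\Aut(G)$ in $\Out(G)$ has $p$-power order, then the
$p$-part of $\sigma$ is a power of $\sigma$ with the same image. Consequently
every $p$-element of $\OutC(G)$ is represented by an automorphism of $p$-power
order that centralizes a Sylow $p$-subgroup. We use this without further comment.

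\section{Field automorphisms and central products}\label{sec:ex}

As in Dade's examples \cite{Da70}, we obtain Coleman automorphisms by letting
different elements of an abelian complement act on different normal subgroups. To
avoid normal $p'$-subgroups, we let the complement act by field automorphisms on
quasi-simple groups with centre of order $p$.

\begin{prop}\label{prop:ex}
 Let $A$ be a finite abelian $p'$-group. Then there is a finite group $G$ with a
 unique minimal normal subgroup, of order $p$, such that $\OutC(G)\cong A$.
\end{prop}

\begin{proof}
Write $A=A_1\times\cdots\times A_k$ with $k\ge1$ and $A_i$ cyclic of order $m_i$.
Choose a prime power $q\ge5$ with $q\equiv1\pmod p$. Then $L_i=\SL_p(q^{m_i})$ is
quasi-simple with centre of order $p$. Let $A_i$ act on $L_i$ as the group of
field automorphisms over $\FF_q$, and let $A_j$ act trivially for $j\ne i$. The
fixed point subgroup $\SL_p(q)$ contains a Sylow $p$-subgroup of $L_i$, because
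\[ (q^{lm_i}-1)/(q^l-1)\equiv m_i\not\equiv0\pmod p\qquad\text{for all }l\ge1.\]
Next let $V=\FF_pA$, and let $Q=V\times V^*\times\FF_p$ be the extraspecial group
with multiplication
\[ (v,\lambda,c)(v',\lambda',c')=(v+v',\lambda+\lambda',c+c'+\lambda(v')).\]
Then $A$ acts on $Q$, faithfully on $Q/Z(Q)$ and trivially on $Z(Q)$.

Let $N$ be the central product of $Q,L_1,\ldots,L_k$ in which all centres are
identified with one group $Z$ of order $p$. Put $E=L_1\cdots L_k$ and
$G=N\rtimes A$. Then $Z\le Z(G)$ and $C_G(N)=Z$. Every non-trivial normal
subgroup of $Q$ or of $L_i$ contains $Z$. So a normal subgroup of $G$ that does
not contain $Z$ centralizes $N$, and is therefore trivial. Thus $Z$ is the unique
minimal normal subgroup of $G$.

As $A$ is abelian, for each $a\in A$ there is an automorphism $\sigma_a$ of $G$
that acts as $a$ on $Q$ and trivially on $EA$. For $r\ne p$, the group $EA$
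contains a Sylow $r$-subgroup of $G$. If $P\in\Syl_p(E)$ is centralized by $A$,
then $QP\in\Syl_p(G)$, and $\sigma_a$ agrees with $c_a$ on $QP$. So $\sigma_a$ is
a Coleman automorphism, and we obtain a homomorphism $A\to\OutC(G)$.

Suppose that $\sigma_a=c_{nb}$ with $n\in N$ and $b\in A$. Then $b$ is inner on
every $L_i$, so $b=1$. Hence $a$ is inner on $Q$, and $a=1$. Our homomorphism is
therefore injective.

Finally let $\sigma$ be any Coleman automorphism of $G$. By
Lemma~\ref{lem:piece}, it acts on $L_i$ as conjugation by $x_ia_i$ with
$x_i\in L_i$ and $a_i\in A_i$, and on $Q$ as conjugation by $ya$ with $y\in Q$
and $a\in A$. Put $n=yx_1\cdots x_k$ and $b=a_1\cdots a_k$. Then $\sigma$ agrees
with $c_{nb}\sigma_{b^{-1}a}$ on $N$. But an automorphism $\tau$ of $G$ that
centralizes $N$ is trivial, since $x\mapsto x^{-1}x^\tau$ then defines a
homomorphism from the $p'$-group $G/N$ to $C_G(N)=Z$. So
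$\sigma=c_{nb}\sigma_{b^{-1}a}$, which proves surjectivity.
\end{proof}

\begin{lem}\label{lem:two}
 Let $C_4$ be the cyclic subgroup of order $4$ in the dihedral group $D_8$ of
 order $8$, and let $H$ be the group of pairs $(x,y)\in\fS_6\times D_8$ such that
 $x\in\fA_6$ if and only if $y\in C_4$. Then $O_{2'}(H)=1$ and $|\OutC(H)|=2$.
\end{lem}

\begin{proof}
The first claim is clear. Let $\sigma$ be conjugation by $((5\,6),1)$. It
centralizes a Sylow $2$-subgroup of $H$. The Sylow subgroups of odd order lie in
$\fA_6\times1$, where $\sigma$ agrees with conjugation by $((5\,6),y)\in H$ for
$y\notin C_4$. So $\sigma$ is a Coleman automorphism. It is not inner, since $H$
contains its centralizer $1\times Z(D_8)$ in $\fS_6\times D_8$. Conversely, a
Coleman automorphism of $H$ is inner on the factor group $D_8$, and also on the
factor group $\fS_6$ by the remark after Lemma~\ref{lem:piece}. So it is induced
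by an element of $\fS_6\times D_8$, in which $H$ has index $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
The conditions on $A$ are necessary, by Proposition~\ref{prop:socle} in (a) and
by Theorem~\ref{thm:known} in (b). Proposition~\ref{prop:ex} realizes all abelian
$p'$-groups in both parts. Since Coleman automorphisms stabilize normal
subgroups, $\OutC$ of a direct product is the direct product of the groups
$\OutC$ of the factors. So for $p=2$ the remaining groups in (b) are obtained from
a group as in Proposition~\ref{prop:ex} by taking the direct product with copies
of the group $H$ of Lemma~\ref{lem:two}.
\end{proof}

\section{Reduction}

We prove Theorem~\ref{main} by induction on $|G|$. We may assume that $G\ne1$,
and we now write $F=F^*(G)$. The hypothesis says that no factor group of $G/F$
has a central element of order $p$. We use it in the following form.
\begin{enumerate}
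 \item[$(*)$] If $K$ is a normal subgroup of $G$ containing $F$, and $g$ is a
  $p$-element with $gK\in Z(G/K)$, then $g\in K$.
\end{enumerate}
The hypothesis is inherited by every factor group $G/M$, since
$FM/M\le F^*(G/M)$.

Let $\sigma$ be a Coleman automorphism of $G$ of $p$-power order. We have to show
that $\sigma$ is inner. We are free to multiply $\sigma$ by an inner automorphism
and then pass to the $p$-part of the product. By induction, $\sigma$ induces an
inner automorphism on $G/M$ for every normal subgroup $M\ne1$.

\begin{lem}\label{lem:red1}
 We may assume that $\sigma$ centralizes $F$.
\end{lem}

\begin{proof}
As $F\ne1$, we may assume that $\sigma$ acts trivially on $G/F$. Write $F$ as the
product of pairwise commuting normal subgroups $N_1,\ldots,N_k$ of $G$, each of
which is some $O_r(G)$ or the product of a conjugacy class of components. By
Lemma~\ref{lem:piece}, $\sigma$ acts on $N_i$ as conjugation by some $g_i\in G$.
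Since $\sigma$ has $p$-power order, we can take $g_i$ to be a $p$-element.

For $x\in G$ and $n\in N_i$ we have
\[ (n^{g_i})^{x^\sigma}=(n^x)^\sigma=(n^{g_i})^{x^{g_i}}.\]
So $x^{g_i}\equiv x^\sigma$ modulo $C_G(N_i)$, while $x^\sigma\equiv x$ modulo
$F$. Thus $g_i$ is central modulo $FC_G(N_i)$, and $(*)$ gives
\[ g_i\in FC_G(N_i)=N_iC_G(N_i).\]
Hence $\sigma$ acts on $N_i$ as conjugation by some $n_i\in N_i$. It therefore
acts on $F$ as conjugation by $n_1\cdots n_k$, and the claim follows.
\end{proof}

Put $Z=O_p(Z(F))$. By Lemma~\ref{lem:cocycle}, $\sigma$ now acts trivially on
$G/Z$.

\begin{lem}\label{lem:red2}
 We may assume that every minimal normal subgroup of $G$ is a $p$-group.
\end{lem}

\begin{proof}
Let $M$ be a minimal normal subgroup that is not a $p$-group. Then $M\le F$ and
$M\cap Z=1$. By induction $\sigma$ acts on $G/M$ as conjugation by some $h\in G$,
which we can take to be a $p$-element. As $\sigma$ is trivial on $G/F$, we have
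$h\in F$ by $(*)$. As $\sigma$ is trivial on $F$, we have $[F,h]\le M$.

We claim that $h$ can be chosen in $Z$. If $M$ is non-abelian, then
$F=M\times C_F(M)$. We replace $h$ by its projection to $C_F(M)$, and then
$[F,h]\le M\cap C_F(M)=1$. If $M$ is abelian, then it is a $p'$-subgroup of
$Z(F)$. For $x\in F$ we get $[x,h]^{o(h)}=[x,h^{o(h)}]=1$, so again $[F,h]=1$.
This proves the claim.

Now $\sigma c_h^{-1}$ acts trivially on both $G/M$ and $G/Z$. Since $M\cap Z=1$,
we conclude that $\sigma=c_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lem:red2}, all minimal normal subgroups of $G$ are $p$-groups. The
image of $\sigma$ in $\OutC(G)$ is represented by an automorphism of $p$-power
order that centralizes a Sylow $p$-subgroup of $G$. This automorphism is inner by
Proposition~\ref{prop:socle}, and hence so is $\sigma$.
\end{proof}

\end{document}
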